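\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Impartial Selection with Arbitrary Nominations:\\ The Exact Guarantee of the Permutation Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism that chooses one member of a group from nominations cast within the group is impartial if nobody's nominations affect their own probability of being chosen. It is $\alpha$-optimal if the chosen member has, in expectation, at least $\alpha$ times the maximum number $\Delta$ of nominations. The permutation mechanism of Fischer and Klimm is impartial and $1/2$-optimal. Its guarantee when nobody abstains has been open since 2014, and was known to lie between $67/108$ and $2/3$. We show that it is $2/3$. More generally, we show that for arbitrary nominations and every $\Delta$ the guarantee is exactly $\frac34-\frac{1}{8\lfloor\Delta/2\rfloor+4}$. Bounds of this strength were known only for a single nomination per member and in the limit of large $\Delta$. A matching impossibility result shows that $2/3$ is the best guarantee of any impartial mechanism when abstentions are allowed and $\Delta\geq 2$. When nobody abstains, we give an impartial mechanism with a guarantee strictly greater than $2/3$.
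\end{abstract}

\section{Introduction}

A committee that elects its chair, or a learned society that gives a prize to one of its fellows, has to rely on the opinions of people who are themselves in the running. Such people may be reluctant to name a strong rival. \citet{alon2011} and \citet{holzman2013} proposed to remove this conflict by design. They describe the nominations by a directed graph, with an edge from each individual to everyone that individual nominates, and call a selection mechanism \emph{impartial} if the probability of selecting a vertex never depends on the edges leaving it. A mechanism is \emph{$\alpha$-optimal} if the expected indegree of the vertex it selects is always at least $\alpha$ times the maximum indegree $\Delta$.

No deterministic impartial mechanism is $\alpha$-optimal for a constant $\alpha>0$, and no randomized one is better than $1/2$-optimal. \citet{fischer2015} matched the latter bound with the \emph{permutation mechanism}, which inspects the vertices in random order and keeps as its candidate a vertex with the most nominations from earlier vertices. The bound of $1/2$, however, comes from a graph with a single edge, in which all individuals but one abstain. \citeauthor{fischer2015} therefore went on to study graphs without abstentions, where every outdegree is positive. They showed that on these graphs the permutation mechanism is at least $7/12$-optimal, a bound they later raised to $67/108\approx 0.620$, and at most $2/3$-optimal. They left its exact guarantee open.

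Two special cases have since been resolved. \citet{bousquet2014} proved that the guarantee tends to $3/4$ as $\Delta$ grows, by a concentration argument that does not apply to small $\Delta$. \citet{cembrano2023} determined the guarantee for every $\Delta$ in the plurality setting, where each vertex has exactly one outgoing edge. Their proof rests on a negative correlation between the nominations counted for different vertices, which fails once two vertices may have a common in-neighbor. In the approval setting, where outdegrees are unrestricted, $67/108$ has remained the best guarantee known without abstentions, for the permutation mechanism or any other.

\subsection{Our Contribution}

We determine the guarantee of the permutation mechanism in the approval setting for every value of $\Delta$. It equals
\begin{equation}\label{eq:alpha}
  \alpha(\Delta)=\frac34-\frac{1}{8\lfloor\Delta/2\rfloor+4},
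\end{equation}
which for $\Delta=1,2,3,\dots$ takes the values $\frac12,\frac23,\frac23,\frac7{10},\frac7{10},\frac57,\frac57,\dots$. In particular the guarantee without abstentions is exactly $2/3$, which answers the question of \citeauthor{fischer2015}. The proof needs no correlation inequality. We divide the permutations into classes of size $\Delta+1$ and show that the bound holds on average within every single class. To do so we distinguish the three ways in which a vertex with maximum indegree can be defeated, and observe that each of them leaves a vertex with many counted nominations in other permutations of the same class.

We then ask whether other mechanisms can do better. When abstentions are allowed, a short argument shows that no impartial mechanism is better than $\Delta/(\Delta+1)$-optimal on graphs with maximum indegree $\Delta$. The best possible guarantee on graphs with $\Delta\geq2$ is thus exactly $2/3$, and the permutation mechanism attains it.

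Without abstentions the answer is different. We combine the permutation mechanism with a mechanism that first deletes, one at a time, vertices for which no nomination has been seen, and obtain a guarantee of $2/3+1/1020$ for any number of vertices. The gain is small, but it shows that the permutation mechanism is not optimal in this setting. We do not determine the best guarantee over \emph{all} impartial mechanisms without abstentions. The upper bounds of \citeauthor{fischer2015} for that problem are $11/16$ for four vertices and tend to $3/4$ as the number of vertices grows.

\subsection{Related Work}

The formal study of impartiality began with the work of \citet{declippel2008} on the division of a resource, and was extended to selection by \citet{alon2011} and \citet{holzman2013}. Variants of the permutation mechanism have been used to select several vertices \citep{bjelde2017} and to exploit predictions \citep{cembrano2025}. When $\Delta$ is large, other mechanisms achieve a guarantee close to one \citep{bousquet2014}, and it becomes natural to measure the loss additively \citep{caragiannis2022}. Our concern is with guarantees that hold for all values of $\Delta$, where small values are the difficult ones.

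The work closest to ours is that of \citet{cembrano2023}. For the plurality setting and $\Delta\geq2$, they found the values~\eqref{eq:alpha} and the type of graph on which these values are approached. We also owe to them the idea of comparing permutations that differ only in the positions of a vertex with maximum indegree and its in-neighbors, and the idea of passing $2/3$ by mixing the permutation mechanism with a second mechanism. For plurality they obtain $2105/3147$ in this way. Our second mechanism is different from theirs. Like the slicing mechanism of \citet{bousquet2014}, it postpones vertices that appear to have larger indegree.

\section{Preliminaries}

For $n\geq2$, we write $\calG_n$ for the set of directed graphs $G=(N,E)$ on $N=\{1,\dots,n\}$ without loops or parallel edges, and $\calG_n^+$ for the subset in which every vertex has at least one outgoing edge. Let $\calG=\bigcup_n\calG_n$ and $\calG^+=\bigcup_n\calG_n^+$. Given a graph, $N^-(v)$ denotes the set of in-neighbors of $v$, and we put $\delta^-(v)=|N^-(v)|$ and $\delta^-_S(v)=|N^-(v)\cap S|$ for $S\subseteq N$. The maximum indegree is $\Delta=\Delta(G)$, and $v^*$ always denotes a fixed vertex with $\delta^-(v^*)=\Delta$.

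A \emph{selection mechanism} $f$ assigns to each graph $G$ a probability distribution $(f_v(G))_{v\in N}$ on its vertices. It is \emph{impartial} if $f_v(G)=f_v(G')$ whenever $G$ and $G'$ differ only in the outgoing edges of $v$. Its \emph{ratio} on a graph with $\Delta\geq1$ is
\[
  \frac{1}{\Delta}\sum_{v\in N}f_v(G)\,\delta^-(v).
\]
It is \emph{$\alpha$-optimal} on a set of graphs if its ratio is at least $\alpha$ on each graph in the set that has an edge. The largest such $\alpha$ is its \emph{guarantee} on that set.

\section{The Guarantee of the Permutation Mechanism}

The permutation mechanism is given as Algorithm~\ref{alg:perm}.\footnote{This is the mechanism of \citet{fischer2015}, in the form used by \citet{cembrano2023}. \citet{bousquet2014} describe a variant in which the candidate also collects nominations from later vertices.} The set $D$ is included for use in Section~\ref{sec:beyond}, and is empty unless stated otherwise. We call $\ell_\pi(v)$ the \emph{left indegree} of $v$. A new vertex replaces the candidate if its left indegree, without a possible edge from the candidate, is at least that of the candidate. The mechanism is impartial because the outgoing edges of a vertex play no role until that vertex has been rejected or replaced.

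\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Graph $G=(N,E)$ and set $D\subsetneq N$, by default $D=\emptyset$.}
\KwOut{A vertex in $N\setminus D$.}
draw a permutation $\pi$ of $N\setminus D$ uniformly at random\;
for $v\in N\setminus D$, let $P(v)=D\cup\{u: u\text{ precedes }v\text{ in }\pi\}$ and $\ell_\pi(v)=\delta^-_{P(v)}(v)$\;
$c\gets$ the first vertex of $\pi$\tcp*{the candidate}
\For{each further vertex $v$, in the order of $\pi$}{
  \lIf{$\delta^-_{P(v)\setminus\{c\}}(v)\geq\ell_\pi(c)$}{$c\gets v$}
}
{\bf return} $c$
\caption{Permutation mechanism}
\label{alg:perm}
\end{algorithm}

To see where the values~\eqref{eq:alpha} come from, note that $\ell_\pi(v^*)$ is uniformly distributed on $\{0,\dots,\Delta\}$. Suppose that the largest left indegree among the other vertices were always equal to $i$. Then $v^*$ would be selected whenever $\ell_\pi(v^*)>i$, and otherwise the selected vertex would have indegree at least $i$. The expected loss would be at most $(i+1)(\Delta-i)/(\Delta+1)$, and the worst choice of $i$ gives $\alpha(\Delta)$.

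The danger is that the rivals of $v^*$ could be strong just when $v^*$ is strong, so that they defeat it, and weak just when $v^*$ is weak, so that they offer no substitute. \citet{cembrano2023} exclude this for plurality by showing that the left indegrees are negatively correlated. In the approval setting they need not be. If $u$ and $v^*$ have one and the same in-neighbor, for example, then $\ell_\pi(u)=1$ has probability $2/3$ given $\ell_\pi(v^*)=1$, and only $1/3$ given $\ell_\pi(v^*)=0$. Our main result is that such correlation does not lower the guarantee.

\begin{theorem}\label{thm:main}
For every $\Delta\geq1$, the guarantee of the permutation mechanism on the graphs in $\calG$ with maximum indegree $\Delta$ is exactly $\alpha(\Delta)$. For $\Delta\geq2$, the same holds with $\calG^+$ in place of $\calG$.
\end{theorem}

A graph in $\calG^+_n$ has at least $n$ edges. If $\Delta=1$, all of its indegrees are therefore equal to one, and every mechanism has ratio one. Since $\alpha$ is nondecreasing and $\alpha(2)=2/3$, we obtain the following.

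\begin{corollary}\label{cor:noabst}
The guarantee of the permutation mechanism on $\calG^+$ is exactly $2/3$.
\end{corollary}

We start from a known property of the mechanism \citep{fischer2015,bousquet2014}.

\begin{lemma}\label{lem:max}
For any $D$ and $\pi$, the vertex returned by Algorithm~\ref{alg:perm} has maximum left indegree among the vertices in $N\setminus D$.
\end{lemma}
\begin{proof}
If $v$ replaces the candidate $c$, then $\ell_\pi(v)\geq\ell_\pi(c)$. If it does not, then $\ell_\pi(v)\leq\delta^-_{P(v)\setminus\{c\}}(v)+1\leq\ell_\pi(c)$. By induction, the candidate always has maximum left indegree among the vertices considered so far.
\end{proof}

Thus, if $v^*$ is not selected, some other vertex has a left indegree at least as large. We need to know more. The next lemma says that a tie can only harm $v^*$ if the other vertex comes later or is an in-neighbor of $v^*$.

\begin{lemma}\label{lem:defeat}
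Suppose that $\ell_\pi(v^*)=i$ and that $v^*$ is not selected under $\pi$. Then there is a vertex $u\neq v^*$ such that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $u$ comes after $v^*$ in $\pi$ and $\ell_\pi(u)\geq i$;
\item $u\in N^-(v^*)$ and $\ell_\pi(u)\geq i$;
\item $\ell_\pi(u)\geq i+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v^*$ is the candidate at some point, then the vertex that replaces it satisfies~(i). Otherwise let $u$ be the candidate when $v^*$ is considered. As $v^*$ is rejected, $\ell_\pi(u)>\delta^-_{P(v^*)\setminus\{u\}}(v^*)$. The right-hand side equals $i-1$ if $u\in N^-(v^*)$, which gives~(ii), and equals $i$ otherwise, which gives~(iii).
\end{proof}

We now group the permutations. Let $K=N^-(v^*)\cup\{v^*\}$. Call two permutations equivalent if they put each vertex outside $K$ in the same position and put the vertices of $N^-(v^*)$ in the same relative order. We refer to the equivalence classes as \emph{chains}.

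Fix a chain. Let $p_0<\dots<p_\Delta$ be the positions occupied by $K$, and let $w_1,\dots,w_\Delta$ be the in-neighbors of $v^*$ in their relative order. The chain consists of $\Delta+1$ permutations $\pi^0,\dots,\pi^\Delta$, where $\pi^i$ fills the positions $p_0,\dots,p_\Delta$ with
\[
  w_1,\ \dots,\ w_i,\ v^*,\ w_{i+1},\ \dots,\ w_\Delta .
\]
In particular $\ell_{\pi^i}(v^*)=i$. Moving $v^*$ to the left within a chain costs any other vertex at most one unit of left indegree, and it costs nothing to the vertices that can defeat $v^*$ in a tie.

\begin{lemma}\label{lem:shift}
Let $j<i$ and $u\neq v^*$. Then $\ell_{\pi^j}(u)\geq\ell_{\pi^i}(u)-1$. If $u$ comes after $v^*$ in $\pi^i$, or if $u\in N^-(v^*)$, then $\ell_{\pi^j}(u)\geq\ell_{\pi^i}(u)$.
\end{lemma}
\begin{proof}
The permutations $\pi^i$ and $\pi^j$ agree on all positions greater than $p_i$. A vertex that comes after $v^*$ in $\pi^i$ thus has the same set of predecessors in both.

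Next let $u=w_k$ with $k\leq i$. Its predecessors in $\pi^i$ are $w_1,\dots,w_{k-1}$ and the vertices outside $K$ in positions less than $p_{k-1}$. In $\pi^j$ it occupies position $p_{k-1}$ or $p_k$, and all of these vertices still precede it.

The remaining vertices $u$ lie outside $K$ and come before $v^*$ in $\pi^i$. Such a vertex has the same position and the same predecessors outside $K$ in both permutations. Its predecessors in $K$ under $\pi^i$ are $w_1,\dots,w_m$ for some $m\geq0$, and all of them except possibly $w_m$ also precede it in $\pi^j$.
\end{proof}

Together, the two lemmas show that a defeat of $v^*$ at one point of a chain provides a substitute at all earlier points.

\begin{lemma}\label{lem:chain}
If $v^*$ is not selected under $\pi^i$, then for every $j\leq i$ the vertex selected under $\pi^j$ has indegree at least $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:max} it suffices to find a vertex with left indegree at least $i$ in $\pi^j$. For $j=i$ we take $v^*$. For $j<i$ we take the vertex $u$ that Lemma~\ref{lem:defeat} provides for $\pi^i$. By Lemma~\ref{lem:shift}, $\ell_{\pi^j}(u)\geq\ell_{\pi^i}(u)\geq i$ in cases (i) and~(ii), and $\ell_{\pi^j}(u)\geq\ell_{\pi^i}(u)-1\geq i$ in case~(iii).
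\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{loss} of a permutation as $\Delta$ minus the indegree of the vertex selected under it, and the loss of a chain as the sum of the losses of its members. A chain in which $v^*$ is always selected has loss zero. In any other chain, let $i$ be the largest index such that $v^*$ is not selected under $\pi^i$. Then $\pi^{i+1},\dots,\pi^\Delta$ have loss zero, and by Lemma~\ref{lem:chain} each of $\pi^0,\dots,\pi^i$ has loss at most $\Delta-i$. The loss of the chain is therefore at most
\begin{equation}\label{eq:loss}
  (i+1)(\Delta-i)\leq(h+1)(\Delta-h),\qquad\text{where }h=\lfloor\Delta/2\rfloor .
\end{equation}
The chains partition the permutations into sets of size $\Delta+1$, so the ratio of the mechanism is at least
\begin{equation}\label{eq:ratio}
  1-\frac{(h+1)(\Delta-h)}{\Delta(\Delta+1)}=1-\frac{h+1}{2(2h+1)}=\alpha(\Delta).
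\end{equation}
The first equality is checked separately for $\Delta=2h$ and $\Delta=2h+1$.

It remains to show that the bound cannot be improved. For $\Delta=1$, the graph with two vertices and one edge has ratio $1/2$. For $\Delta\geq2$ we follow \citet{cembrano2023} and use many vertices of indegree $h\geq1$. Take $m+1$ disjoint stars, with edges directed from the leaves to the center. One star has center $v^*$ and $\Delta$ leaves, and the other $m$ have $h$ leaves each. Add an edge from each center to one of its own leaves. The resulting graph lies in $\calG^+$, and all vertices except $v^*$ have indegree at most $h$.

Generate $\pi$ by giving the vertices independent uniform arrival times in $(0,1)$. Given that $v^*$ arrives at time $t$, each of the $m$ other centers independently arrives after $v^*$ and after all its own leaves with probability $\int_t^1s^h\,ds>0$. By dominated convergence, the probability that some center does so tends to one as $m\to\infty$. If this happens and $\ell_\pi(v^*)\leq h$, then $v^*$ is not selected, because that center would replace it. As $m\to\infty$, the mechanism thus loses at least $\Delta-h$ with probability at least $(h+1)/(\Delta+1)-o(1)$, and its ratio tends to~\eqref{eq:ratio}.
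\end{proof}

\section{A Matching Impossibility Result}

Theorem~\ref{thm:main} shows that the permutation mechanism falls below $2/3$ only if nobody receives more than one nomination. We now show that no impartial mechanism has a better guarantee on the remaining graphs.

\begin{theorem}\label{thm:upper}
Let $\Delta\geq1$ and $n\geq\Delta+1$. If an impartial mechanism is $\alpha$-optimal on the graphs in $\calG_n$ with maximum indegree $\Delta$, then $\alpha\leq\Delta/(\Delta+1)$.
\end{theorem}

The case $\Delta=1$ is due to \citet{alon2011}. The proof compares a complete graph with the graph in which one of its vertices abstains. The same comparison is one of the steps in the impossibility result of \citet{cembrano2022}.

\begin{proof}
Let $G\in\calG_n$ consist of a complete directed graph on $\Delta+1$ vertices and $n-\Delta-1$ isolated vertices. Some vertex $v$ of the complete graph is selected with probability at most $1/(\Delta+1)$. Remove the outgoing edges of $v$. By impartiality its probability does not change, and it is now the only vertex with indegree $\Delta$. The expected indegree of the selected vertex is thus at most $\Delta-1+1/(\Delta+1)=\Delta^2/(\Delta+1)$.
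\end{proof}

\begin{corollary}
For every $n\geq3$, the best guarantee of an impartial mechanism on $\{G\in\calG_n:\Delta(G)\geq2\}$ is $2/3$, and it is attained by the permutation mechanism.
\end{corollary}

\section{Beyond Two Thirds without Abstentions}\label{sec:beyond}

The proof of Theorem~\ref{thm:upper} uses abstentions, and our last result shows that it has to.

\begin{theorem}\label{thm:beyond}
There is an impartial mechanism that is $(2/3+1/1020)$-optimal on $\calG^+$.
\end{theorem}

By Theorem~\ref{thm:main}, the permutation mechanism has room to spare when $\Delta\geq4$. Call a graph \emph{peaked} if exactly one of its vertices has indegree at least two. The following lemma, proved in Appendix~\ref{app:slack}, shows that the mechanism can come close to $2/3$ only on peaked graphs.

\begin{lemma}\label{lem:slack}
On every graph with $\Delta\in\{2,3\}$ that is not peaked, the ratio of the permutation mechanism is at least $31/45$.
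\end{lemma}

On peaked graphs the mechanism does poorly because it tends to discard $v^*$ after seeing one of its nominations. The \emph{deletion mechanism}, given as Algorithm~\ref{alg:del}, instead lets a vertex wait once a nomination for it has been seen. It maintains a set $D$ of deleted vertices. A vertex outside $D$ is \emph{covered} if it has an in-neighbor in $D$, and \emph{exposed} otherwise. Only exposed vertices are deleted, so a covered vertex remains covered and reaches the second stage.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Graph $G=(N,E)$.}
\KwOut{A vertex in $N$.}
$D\gets\emptyset$\;
\While{$|N\setminus D|\geq2$ and some vertex is exposed}{
  add to $D$ an exposed vertex chosen uniformly at random\;
}
{\bf return} the output of Algorithm~\ref{alg:perm} for $G$ and $D$
\caption{Deletion mechanism}
\label{alg:del}
\end{algorithm}

The outgoing edges of a vertex have no effect on this mechanism until the vertex is deleted, rejected, or replaced, so the mechanism is impartial. On a graph in $\calG^+$ the first deletion already covers a vertex. The loop therefore continues until no exposed vertex is left, and the selected vertex has indegree at least one. The ratio on $\calG^+$ is thus always at least $1/\Delta$. On peaked graphs we have the following bound, which is proved in Appendix~\ref{app:peaked}.

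\begin{lemma}\label{lem:peaked}
Let $G\in\calG^+$ be peaked. The deletion mechanism selects $v^*$ with probability at least $11/30$ if $\Delta=2$, and at least $8/15$ if $\Delta=3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Run the permutation mechanism with probability $16/17$ and the deletion mechanism with probability $1/17$. The resulting mechanism is impartial. Let $G\in\calG^+$, and let $r$ and $s$ be the ratios of the two mechanisms on $G$. We have to show that
\[
  16r+s\geq17\Bigl(\frac23+\frac1{1020}\Bigr)=11.35 .
\]
If $\Delta=1$, then $r=s=1$. If $G$ is peaked, Lemma~\ref{lem:peaked} gives $s\geq(1+11/30)/2=41/60$ for $\Delta=2$ and $s\geq(1+2\cdot8/15)/3=31/45>41/60$ for $\Delta=3$. With Theorem~\ref{thm:main}, Lemma~\ref{lem:slack}, and the bound $s\geq1/\Delta$, we obtain the following lower bounds.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $r$ & $s$ & $16r+s$\\
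\midrule
$\Delta\in\{2,3\}$, peaked & $2/3$ & $41/60$ & $227/20$\\
$\Delta\in\{2,3\}$, not peaked & $31/45$ & $1/3$ & $511/45$\\
$\Delta\in\{4,5\}$ & $7/10$ & $1/5$ & $57/5$\\
$\Delta\geq6$ & $5/7$ & $0$ & $80/7$\\
\bottomrule
\end{tabular}
\end{center}
Every entry in the last column is at least $11.35$.
\end{proof}

The best guarantee of an impartial mechanism on $\calG^+$ thus lies between $2/3+1/1020$ and $11/16=2/3+1/48$. Its exact value remains open.

\appendix

\section{Proof of Lemma~\ref{lem:slack}}\label{app:slack}

Since the graph is not peaked, there is a vertex $u\neq v^*$ with two distinct in-neighbors $x$ and $y$. Let $F$ be the set of permutations in which $v^*$ precedes all of its in-neighbors and $u$ comes after both $x$ and $y$.

To bound the probability of $F$, we again use independent uniform arrival times. If $v^*$ arrives at time $t$, it precedes its in-neighbors with probability $(1-t)^\Delta$. Condition on $t$ and on this event. The times of $u$, $x$, and $y$ are still independent. That of $u$ is uniform on $(0,1)$ or on $(t,1)$. That of $x$ is equal to $t$, uniform on $(0,1)$, or uniform on $(t,1)$, and the same is true for $y$. By stochastic dominance, the probability that $u$ is the last of the three is smallest if its time is uniform on $(0,1)$ and the other two are uniform on $(t,1)$, in which case it equals $(1-t)/3$. Hence
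\[
  \PP[\pi\in F]\geq\int_0^1\frac{(1-t)^{\Delta+1}}{3}\,dt=\frac1{3(\Delta+2)}\geq\frac1{15}.
\]

Let $\Lambda=\Delta(\Delta+1)/3$. For $\Delta\in\{2,3\}$ this is the right-hand side of~\eqref{eq:loss}, so every chain has loss at most $\Lambda$. Each permutation in $F$ is the member $\pi^0$ of its chain, so exactly $|F|$ chains meet $F$. We claim that each of them has loss at most $\Lambda-1$.

This is clear if $v^*$ is selected throughout the chain. Otherwise let $i$ be as in~\eqref{eq:loss}. If $i\geq2$, then $(i+1)(\Delta-i)$ is $0$ for $\Delta=2$ and at most $3$ for $\Delta=3$, while $\Lambda$ is $2$ and $4$, respectively. If $i\leq1$, we use that $\ell_{\pi^0}(u)\geq2$. By Lemma~\ref{lem:max}, the loss of $\pi^0$ is at most $\Delta-2\leq(\Delta-i)-1$, which improves~\eqref{eq:loss} by one.

There are $n!/(\Delta+1)$ chains, so the expected loss is at most $\Lambda/(\Delta+1)-|F|/n!\leq\Delta/3-1/15$. The ratio is therefore at least $2/3+1/(15\Delta)\geq31/45$.\qed

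\section{Proof of Lemma~\ref{lem:peaked}}\label{app:peaked}

Call the in-neighbors of $v^*$ \emph{supporters}, and the vertices outside $N^-(v^*)\cup\{v^*\}$ \emph{outsiders}. For a set $D$ that can arise in Algorithm~\ref{alg:del}, let $W(D)$ be the probability that $v^*$ is selected when the algorithm continues from $D$. Let $k$ be the number of supporters in $D$, and $j$ the number of exposed supporters.

If $v^*\in D$, then $W(D)=0$, so assume that $v^*\notin D$. If $k\geq2$, then $v^*$ is covered and will be the only vertex with left indegree at least two, so $W(D)=1$ by Lemma~\ref{lem:max}. We claim that $W(D)\geq b_j$ if $k=1$ and $W(D)\geq a_j$ if $k=0$, for the following values.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
 & $b_0$ & $b_1$ & $b_2$ & $a_0$ & $a_1$ & $a_2$ & $a_3$\\
\midrule
$\Delta=2$ & $1/2$ & $3/4$ & & $0$ & $1/6$ & $11/30$ & \\
$\Delta=3$ & $2/3$ & $5/6$ & $8/9$ & $0$ & $2/9$ & $5/12$ & $8/15$\\
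\bottomrule
\end{tabular}
\end{center}
The lemma is the case $D=\emptyset$, where $k=0$ and $j=\Delta$.

First let $j=0$. For $k=0$ there is nothing to prove. For $k=1$, the vertex $v^*$ and its $\Delta-1$ remaining supporters all reach the second stage. Unless $v^*$ is the first of these $\Delta$ vertices in the permutation, its left indegree is at least two and it is selected. Thus $W(D)\geq1-1/\Delta=b_0$.

For $j\geq1$ we use downward induction on $|D|$. The value $W(D)$ is the average of $W(D\cup\{x\})$ over the exposed vertices $x$. To prove $W(D)\geq z$, it therefore suffices to show that
\[
  S(z)=\sum_{x\text{ exposed}}\bigl(W(D\cup\{x\})-z\bigr)\geq0 .
\]
For an exposed vertex $x\neq v^*$, let $m(x)$ be the number of exposed supporters it nominates. Deleting $x$ turns $(k,j)$ into $(k,\,j-m(x))$ if $x$ is an outsider, and into $(k+1,\,j-1-m(x))$ if $x$ is a supporter. As $G$ is peaked, each supporter has at most one in-neighbor, and so
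\begin{equation}\label{eq:budget}
  \sum_x m(x)\leq j .
\end{equation}

\paragraph{The case $k=1$.}
Here $v^*$ is covered, and each of the $j$ exposed supporters contributes $1-b_j$ to $S(b_j)$. An outsider $x$ contributes at least $b_{j-m(x)}-b_j$. The values in the table satisfy $b_j-b_{j-m}\leq m(1-b_j)$ for $0\leq m\leq j$, so $S(b_j)\geq0$ by~\eqref{eq:budget}.

\paragraph{The case $k=0$.}
Now $v^*$ is exposed and contributes $-a_j$ to $S(a_j)$. Define the \emph{cost} of an exposed vertex $x\neq v^*$ as $a_j-W(D\cup\{x\})$ if $x$ is an outsider, and as $b_{j-1}-W(D\cup\{x\})$ if $x$ is a supporter. Writing $C$ for the sum of the costs, we have
\begin{equation}\label{eq:cost}
  S(a_j)=j\,b_{j-1}-(j+1)\,a_j-C .
\end{equation}
By induction, an outsider with $m(x)=m$ has cost at most $a_j-a_{j-m}$, and a supporter with $m(x)=m$ has cost at most $b_{j-1}-b_{j-1-m}$. In particular, vertices with $m(x)=0$ have cost at most zero.

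Suppose that $(\Delta,j)\neq(2,2)$. We check that the cost of $x$ is at most $m(x)\,a_j/j$.
\begin{itemize}
\item For $j=1$, only an outsider can have $m(x)=1$, and its cost is at most $a_1$.
\item For $\Delta=3$ and $j=2$, we have $a_j/j=5/24$. The bounds for an outsider with $m=1,2$ are $7/36$ and $5/12$, and the bound for a supporter with $m=1$ is $1/6$.
\item For $\Delta=3$ and $j=3$, we have $a_j/j=8/45$. The bounds for an outsider with $m=1,2,3$ are $7/60$, $14/45$, and $8/15$, and those for a supporter with $m=1,2$ are $1/18$ and $2/9$.
\end{itemize}
By~\eqref{eq:budget}, $C\leq a_j$. In each of these cases $j\,b_{j-1}=(j+2)\,a_j$, so \eqref{eq:cost} is nonnegative.

Finally let $\Delta=j=2$. By~\eqref{eq:cost} we need $C\leq3/2-11/10=2/5$. The two supporters cannot nominate each other. If they did, both would have outdegree at least two and $G\in\calG_n^+$ would have at least $n+2$ edges, whereas its indegrees sum to at most $n+1$.

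If neither supporter nominates the other, only outsiders can have positive cost. This cost is at most $1/5$ for $m=1$ and at most $11/30$ for $m=2$, so $C\leq2/5$ by~\eqref{eq:budget}.

Otherwise one supporter $w$ nominates the other, $w'$. The cost of $w$ is at most $b_1-b_0=1/4$, and the only other vertex that can have positive cost is an outsider $x$ that nominates $w$. Once $x$ is deleted, $w$ is covered and will never be deleted. Since $w$ is the only in-neighbor of $w'$, both $w'$ and $v^*$ then remain exposed until one of the two is deleted. With probability $1/2$ this is $w'$, so $W(D\cup\{x\})\geq b_0/2=1/4$. Hence $C\leq1/4+(11/30-1/4)<2/5$, which completes the induction.\qed

\end{document}
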